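\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand\emp\varnothing
\newcommand\eps\varepsilon
\def\lchi{\mathop{\ell\chi}\nolimits}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title{The order of the smallest highly chromatic graphs\\ with locally small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu(c,r,k)$ be the least number of vertices in a graph of chromatic number at least $k$ whose balls of radius $r$ are $c$-colorable. Bogdanov proved that $\nu(c,r,n(c-1)+1)=O(c^nr^{n-1})$ for fixed $n$; for fixed $c$ this matches a bound of Kierstead, Szemer\'edi, and Trotter. We determine $\nu(c,r,k)$ for all $c$, $r$, and $k$ up to a factor depending only on $n=\lceil (k-1)/(c-1)\rceil$. In particular, $\nu(c,r,n(c-1)+1)$ has order $\min\{cr^n,c^nr^{n-1}\}$. Both the construction and the lower bound reduce to the Zarankiewicz problem for $n$-partite hypergraphs. For $c=2$ and large $r$ we also give examples which are smaller than the generalized Mycielski graphs by a factor of $n^{n/2-o(n)}$.
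\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G=(V,E)$ be a graph, and let $d(u,v)$ be the distance in it. For $S\subseteq V$ we write $\chi(S)$ for the chromatic number of the subgraph induced by $S$, and $N[S]$ for the set of vertices at distance at most $1$ from $S$. We put $[c]=\{1,\dots,c\}$.

\begin{Def}
Let $U_r(v)=\{u\in V\colon d(u,v)\leq r\}$. The {\em $r$-local chromatic number} of $G$ is $\lchi_r(G)=\max_{v\in V}\chi(U_r(v))$. For $c\geq 2$ and $r\geq 1$, we denote by $\nu(c,r,k)$ the least number of vertices in a graph $G$ with $\lchi_r(G)\leq c$ and $\chi(G)\geq k$.
\end{Def}

Such graphs exist for all $k$, since Erd\H os~\cite{erdos} found graphs of arbitrarily large girth and chromatic number. The following lower bound of Kierstead, Szemer\'edi, and Trotter settled a conjecture of Erd\H os on short odd cycles.

\begin{Theorem}[\cite{kst}]
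\label{th-kst}
We have $\nu(c,r,n(c-1)+2)>\lfloor r/(2n)\rfloor^n$.
\end{Theorem}

For $c=2$, the exponent of $r$ is attained by the generalized Mycielski graphs of Stiebitz~\cite{stie}. Bogdanov extended this to all $c$ by iterating a stretched join of complete graphs.

\begin{Theorem}[{\cite[Theorem 1.2]{bogd}}]
\label{th-bogd}
For $c\geq 3$ we have $\nu(c,r,n(c-1)+1)\leq\dfrac{(2rc+1)^n-1}{2r}$.
\end{Theorem}

Thus, if $n$ is fixed and $(n-1)(c-1)+2\leq k\leq n(c-1)+1$, then $\nu(c,r,k)$ lies between $\Omega(r^{n-1})$ and $O(c^nr^{n-1})$. These bounds differ by a factor of $c^n$, and they do not distinguish between the $c-1$ values of $k$ in this range. Later work has mostly addressed the opposite situation, where $r$ is fixed and $k$ grows. There Bogdanov~\cite{bogd2} and Alon and Ben-Eliezer~\cite{abe} showed that $\nu(c,r,k)$ equals $k^{r+1}$ up to a polylogarithmic factor for every fixed $c\geq 3$.

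In this paper we remove the gap between Theorems~\ref{th-kst} and~\ref{th-bogd} for every fixed $n$. Each integer $k>c$ has a unique representation
\begin{equation}
\label{eq-k}
k=n(c-1)+2-t,\qquad n\geq 2,\quad 1\leq t\leq c-1.
\end{equation}

\begin{Theorem}
\label{th-main}
Let $c\geq 2$ and $r\geq 1$, let $k$ be as in~\eqref{eq-k}, and set
$$
\Phi=r^{n-1}\min\left\{cr,\ c^n,\ \frac{c^n\ln(2c/t)}{t^{n-1}}\right\}.
$$
Then
$$
(80n^3)^{-n}\,\Phi\leq \nu(c,r,k)\leq (80n)^n\,\Phi.
$$
\end{Theorem}

No relation between $c$ and $r$ is assumed. The case $t=1$ is that of Theorem~\ref{th-bogd}, and here we get
$$
\nu(c,r,n(c-1)+1)=\Theta_n\bigl(\min\{cr^n,\ c^nr^{n-1}\}\bigr).
$$
So Bogdanov's graphs have the optimal order when $r\geq c^{n-1}$, and for smaller $r$ they can be reduced by a factor of order $c^{n-1}/r$. If we give up a small fraction of the chromatic number, so that $t\geq\eps c$, then the answer drops to $\Theta_{n,\eps}(cr^{n-1})$, which is linear in $c$.

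It remains to understand the dependence on $n$. We do not determine it, but we improve the upper bound in the classical case $c=2$, that is, for graphs without odd cycles of length at most $2r+1$. For large $r$, the smallest previous examples known to us with $\chi\geq n+1$ are the generalized Mycielski graphs, which have about $2r^{n-1}$ vertices. The next theorem shows that the coefficient of $r^{n-1}$ can be made superexponentially small.

\begin{Theorem}
\label{th-two}
There is an absolute constant $C$ such that for all $n\geq 2$ and $r\geq 1$ we have
$$
\nu(2,r,n+1)\leq\Bigl(C+Cr\sqrt{(\ln n)/n}\Bigr)^{n-1}.
$$
\end{Theorem}

For $r\geq 2n$, Theorem~\ref{th-kst} gives $\nu(2,r,n+1)\geq(r/4n)^{n-1}$. Hence the ratio between the bounds decreases from $n^{n+o(n)}$ to $n^{n/2+o(n)}$. Closing this last gap is left open.

The graphs for Theorem~\ref{th-main} are symmetric variants of Bogdanov's iterated join, in which the product $[c]^n$ is replaced by a sparse subset. Their chromatic number is estimated by B\'ar\'any's method~\cite{barany}. The lower bound uses minimal separators in the way Papasoglu~\cite{papa} and Nabutovsky~\cite{nabu} do in metric geometry. Its main new step is Lemma~\ref{lem-save}, which saves colors when a subset of $[c]^n$ misses a box.

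Section~\ref{sec-back} contains the background. The construction is given in Section~\ref{sec-constr}, and the coloring procedure in Section~\ref{sec-color}. Theorems~\ref{th-main} and~\ref{th-two} are proved in Sections~\ref{sec-proof} and~\ref{sec-two}.

\section{Background}
\label{sec-back}

\subsection{Spheres}

We use the Borsuk--Ulam theorem in the following form (see~\cite[Section 2.1]{mat}).

\begin{Lemma}[Lusternik--Schnirelmann, Borsuk]
\label{lem-lsb}
Let a sphere centered at the origin of a $D$-dimensional real normed space be covered by $D$ sets, all open or all closed. Then one of the sets contains a pair of opposite points.
\end{Lemma}

The next statement is a form of Gale's lemma~\cite{gale}.

\begin{Lemma}[Gale]
\label{lem-gale}
Let $1\leq s\leq c/2$. There is a linear subspace $L\subseteq\RR^c$ of dimension $c-2s+1$ in which every nonzero vector has at least $s$ positive coordinates.
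\end{Lemma}

\begin{proof}
Consider the vectors $v$ such that $\sum_{j=1}^c v_jp(j)=0$ for all polynomials $p$ of degree at most $2s-2$. They form a space of dimension at least $c-2s+1$. Suppose that for such a vector the set $J=\{j\colon v_j>0\}$ has fewer than $s$ elements. The polynomial $\prod_{j\in J}(\xi-j)^2$ shows that $v_j=0$ for all $j\notin J$. If there were some $j_0\in J$, then the polynomial $\prod_{j\in J\setminus\{j_0\}}(\xi-j)$ would give $v_{j_0}=0$, which is absurd. Hence $v=0$.
\end{proof}

\subsection{Boxes}

\begin{Def}
An {\em $s$-box} in $[c]^n$ is a set $A_1\times\dots\times A_n$ with $A_i\subseteq[c]$ and $|A_i|=s$ for all $i$. We denote by $z(n,c,s)$ the least size of a set $B\subseteq[c]^n$ meeting every $s$-box.
\end{Def}

Finding $z(n,c,s)$ is the Zarankiewicz problem for the complement of $B$. The bounds below come from a random choice and from the counting argument of K\H ov\'ari, S\'os, and Tur\'an, extended to hypergraphs by Erd\H os~\cite{erdos64}. We include the proof because we need them uniformly in $s$.

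\begin{Lemma}
\label{lem-box}
For $1\leq s\leq c/2$ we have
$$
\frac{c^n}2\min\left\{1,\ \frac{\ln(c/2s)}{(2s)^{n-1}}\right\}\leq z(n,c,s)\leq c^n\min\left\{1,\ \frac{2n\ln(ec/s)}{s^{n-1}}\right\}.
$$
\end{Lemma}

\begin{proof}
Clearly, $z(n,c,s)\leq c^n$. Choose $m$ points of $[c]^n$ independently and uniformly. They miss some $s$-box with probability at most $(ec/s)^{ns}\exp(-m(s/c)^n)$. This is less than $1$ for $m=\lfloor ns(c/s)^n\ln(ec/s)\rfloor+1$, which gives the upper bound.

For the lower bound, we prove by induction on $n$ that a set $D\subseteq[c]^n$ of density $\delta$ contains an $s$-box whenever $\delta^{(2s)^{n-1}}\geq 2s/c$. This is clear for $n=1$. Let $n>1$, and note that $\delta\geq 2s/c$. For $y\in[c]^{n-1}$, let $m_y$ be the number of $a\in[c]$ with $(y,a)\in D$. A random $s$-element set $A\subseteq[c]$ satisfies $\{y\}\times A\subseteq D$ with probability
$$
\binom{m_y}{s}\Big/\binom cs\geq\left(\frac{\max\{m_y-s,0\}}{c-s}\right)^s.
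$$
The right-hand side is convex in $m_y$, and the mean of $m_y$ is $\delta c$. So for some $A$ the set $D'=\{y\colon\{y\}\times A\subseteq D\}$ has density at least $\bigl((\delta c-s)/(c-s)\bigr)^s$. This is at least $\delta^{2s}$, since
$$
\delta c-s-\delta^2(c-s)=(1-\delta)\bigl(\delta c-s(1+\delta)\bigr)\geq 0.
$$
By the induction hypothesis $D'$ contains an $s$-box, and its product with $A$ lies in $D$.

Now let $B$ meet all $s$-boxes, and put $\lambda=(2s)^{1-n}\ln(c/2s)$. The complement of $B$ has density less than $e^{-\lambda}$, so $B$ has density greater than $1-e^{-\lambda}\geq\frac12\min\{1,\lambda\}$.
\end{proof}

\section{The construction and its properties}
\label{sec-constr}

Let $B\subseteq[c]^n$. The vertices of the graph $J_r(B)$ are the pairs $(x,b)$, where
$$
x\in\{0,1,\dots,r+1\}^n,\qquad \max_i x_i=r+1,\qquad b\in B.
$$
Two vertices $(x,b)$ and $(x',b')$ are adjacent if
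\begin{itemize}
\item[(i)] $|x_i-x_i'|\leq 1$ for all $i$, and
\item[(ii)] $b_i\neq b_i'$ for every $i$ such that both $x_i$ and $x_i'$ are positive.
\end{itemize}
By (ii) there are no loops. The number of vertices is
\begin{equation}
\label{eq-size}
\bigl((r+2)^n-(r+1)^n\bigr)|B|\leq n(3r)^{n-1}|B|.
\end{equation}

\begin{Lemma}
\label{lem-local}
We have $\lchi_r(J_r(B))\leq c$.
\end{Lemma}

\begin{proof}
Take a vertex $(x,b)$ and an index $i$ with $x_i=r+1$. By (i), all vertices $(x',b')$ in the ball of radius $r$ around it satisfy $x_i'\geq 1$. By (ii), the map $(x',b')\mapsto b_i'$ is a proper coloring of this ball.
\end{proof}

\begin{Lemma}
\label{lem-global}
If $1\leq s\leq c/2$ and $B$ meets every $s$-box, then $\chi(J_r(B))\geq n(c-2s+1)+1$.
\end{Lemma}

\begin{proof}
Let $L$ be given by Lemma~\ref{lem-gale}, and let $\|\cdot\|$ be the Euclidean norm on it. In the space $L^n$ of dimension $D=n(c-2s+1)$, consider the sphere
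$$
\Sigma=\bigl\{v=(v^1,\dots,v^n)\in L^n\colon \max_i\|v^i\|=r+1\bigr\}.
$$
For a vertex $(x,b)$, let $O(x,b)$ consist of all $v\in\Sigma$ such that $\bigl|\|v^i\|-x_i\bigr|<1$ for all $i$, and $v^i_{b_i}>0$ for all $i$ with $x_i>0$. This set is open in $\Sigma$.

These sets cover $\Sigma$. Indeed, given $v\in\Sigma$, put $x_i=\lfloor\|v^i\|\rfloor$. If $x_i>0$, then $v^i\neq 0$, and we choose a set $A_i$ of $s$ indices at which $v^i$ is positive. If $x_i=0$, we choose any $s$-element set $A_i\subseteq[c]$. There exists $b\in B\cap(A_1\times\dots\times A_n)$, and then $v\in O(x,b)$.

Now color the vertices in $D$ colors, and for each color take the union of the sets $O(x,b)$ over the vertices of this color. By Lemma~\ref{lem-lsb}, there are vertices $(x,b)$ and $(x',b')$ of the same color and a point $v$ with $v\in O(x,b)$ and $-v\in O(x',b')$. Then $|x_i-x_i'|<2$ for all $i$, so (i) holds. If $x_i,x_i'>0$, then $v^i_{b_i}>0>v^i_{b_i'}$, so (ii) holds. Thus the coloring is not proper.
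\end{proof}

\section{Colorings of small graphs}
\label{sec-color}

Throughout this section $G=(V,E)$ is a fixed graph. All distances, balls, and neighborhoods are taken in $G$.

\subsection{Separations}

\begin{Def}
A {\em separation} of a set $S\subseteq V$ is a pair $(X,Y)$ such that $X\cup Y=S$ and no edge joins $X\setminus Y$ to $Y\setminus X$.
\end{Def}

We first show that one can split off a $c$-colorable part so that the rest is sparse in every ball.

\begin{Lemma}
\label{lem-sep}
Assume that $\lchi_r(G)\leq c$. Then every $S\subseteq V$ has a separation $(X,Y)$ such that $\chi(X)\leq c$ and
$$
\bigl|N[Y]\cap U_\rho(v)\bigr|\leq\bigl|N[S]\cap\bigl(U_{\rho+5}(v)\setminus U_\rho(v)\bigr)\bigr|
$$
for all $v\in V$ and all integers $0\leq\rho\leq r-2$.
\end{Lemma}

\begin{proof}
The pair $(\emp,S)$ is a separation. Among all separations $(X,Y)$ of $S$ with $\chi(X)\leq c$, choose one minimizing $|N[Y]|$. Fix $v$ and $\rho$, write $h(u)=d(u,v)-\rho$ (possibly $+\infty$), and set
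\begin{align*}
X'&=\{u\in S\colon h(u)\leq 2\}\cup\{u\in X\colon h(u)\geq 4\},\\
Y'&=\{u\in S\colon 2\leq h(u)\leq 4\}\cup\{u\in Y\colon h(u)\geq 5\}.
\end{align*}
The first part of $X'$ lies in $U_r(v)$, the second one lies in $X$, and there are no edges between them. Hence $\chi(X')\leq c$. Next, $X'\cup Y'=S$, and
\begin{align*}
X'\setminus Y'&=\{u\in S\colon h(u)\leq 1\}\cup\{u\in X\setminus Y\colon h(u)\geq 5\},\\
Y'\setminus X'&=\{u\in S\colon h(u)=3\}\cup\{u\in Y\setminus X\colon h(u)\geq 4\}.
\end{align*}
No edge joins these two sets, so $(X',Y')$ is a separation of $S$.

The set $N[Y']$ has no vertices with $h\leq 0$. Its vertices with $1\leq h\leq 5$ lie in $N[S]$, and those with $h\geq 6$ lie in $N[Y]$. By minimality,
$$
|N[Y]|\leq|N[Y']|\leq\bigl|N[S]\cap(U_{\rho+5}(v)\setminus U_\rho(v))\bigr|+\bigl|N[Y]\setminus U_\rho(v)\bigr|,
$$
and the claim follows.
\end{proof}

The two sides of a separation can share some colors. Part (b) below accounts for the appearance of $c-1$ instead of $c$ in Theorem~\ref{th-kst}.

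\begin{Lemma}
\label{lem-glue}
Let $(X,Y)$ be a separation of $S$.

{\rm(a)} If $T\subseteq X$, $P\subseteq Y$, and $\chi(T),\chi(P)\leq s$, then
$$
\chi\bigl(S\setminus(T\cap P)\bigr)\leq\chi(X\setminus T)+\chi(Y\setminus P)+s.
$$

{\rm(b)} If $\chi(X)\leq p$ and $\chi(Y)\leq q$ with $p,q\geq 1$, then $\chi(S)\leq p+q-1$.
\end{Lemma}

\begin{proof}
Each vertex of $S$ outside $(X\setminus T)\cup(Y\setminus P)$ lies in one of the sets $T\setminus Y$, $P\setminus X$, and $T\cap P$. There are no edges between the first two, so their union is $s$-colorable. This proves (a). For (b), let $T$ and $P$ be color classes (possibly empty) in colorings of $X$ and $Y$ with $p$ and $q$ colors. Then the union of all three sets is independent, so $\chi(S)\leq(p-1)+(q-1)+1$.
\end{proof}

\subsection{Saving colors}

\begin{Def}
Join two vertices of a set $Y\subseteq V$ whenever their distance is at most $5$. The connected components of the resulting graph are the {\em clusters} of $Y$.
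\end{Def}

Distinct clusters are at distance at least $6$ from each other.

\begin{Lemma}
\label{lem-save}
Let $n\geq 2$, let $Y_0=V$, and let $(X_i,Y_i)$ be a separation of $Y_{i-1}$ for $i=1,\dots,n-1$. Put $X_n=Y_{n-1}$, and assume that $\chi(X_i)\leq c$ for all $i\in[n]$. Let $s$ be a positive integer with $(2n-1)s\leq c$. If every cluster of $X_n$ has fewer than $z(n,c,s)$ vertices, then $\chi(G)\leq nc-s$.
\end{Lemma}

\begin{proof}
Fix proper colorings $f_i\colon X_i\to[c]$. For every cluster $W$ of $X_n$, the set
$$
\bigl\{(f_1(u),\dots,f_n(u))\colon u\in W\cap X_1\cap\dots\cap X_n\bigr\}
$$
has fewer than $z(n,c,s)$ points, so it misses some $s$-box $A_1^W\times\dots\times A_n^W$. We first modify the colorings so that the missing box becomes $[s]^n$ for all clusters at once.

Let $\pi_i^W$ be a permutation of $[c]$ which maps $A_i^W$ onto $[s]$ and fixes every color outside $A_i^W\cup[s]$. For $u\in X_i$ put
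$$
g_i(u)=\begin{cases}\pi_i^W(f_i(u)),& \text{if $d(u,W)\leq 1$ for some cluster $W$;}\\ f_i(u),&\text{otherwise.}\end{cases}
$$
Let $R_i$ be the set of all $u\in X_i$ such that $d(u,W)=2$ and $f_i(u)\in A_i^W\cup[s]$ for some cluster $W$. The sets $\{u\colon d(u,W)\leq 2\}$ for distinct clusters are disjoint, and no edges join them. Hence $g_i$ is well defined, and $\chi(R_i)\leq 2s$.

The coloring $g_i$ is proper on $X_i\setminus R_i$. It suffices to check an edge $uu'$ in this set with $d(u,W)=1$ and $d(u',W)=2$. As $u'\notin R_i$, the color $f_i(u')$ is fixed by $\pi_i^W$. Therefore $g_i(u')=\pi_i^W(f_i(u'))\neq\pi_i^W(f_i(u))=g_i(u)$.

Every vertex of $R=R_1\cup\dots\cup R_n$ is at distance exactly $2$ from $X_n$. In particular, $R_n=\emp$, and so $\chi(R)\leq 2(n-1)s\leq c-s$. Since no edges join $R$ to $X_n$, the set
$$
Q=R\cup\{u\in X_n\colon g_n(u)>s\}
$$
is $(c-s)$-colorable. It remains to show that $\chi(V\setminus Q)\leq(n-1)c$.

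Put $T_i=\{u\in X_i\setminus Q\colon g_i(u)\leq s\}$ and $P_i=T_{i+1}\cap\dots\cap T_n\subseteq Y_i\setminus Q$. These sets are $s$-colorable, and $\chi(X_i\setminus(Q\cup T_i))\leq c-s$. Apply Lemma~\ref{lem-glue}(a) to the separation $(X_i\setminus Q,\,Y_i\setminus Q)$ of $Y_{i-1}\setminus Q$ and to the sets $T_i$ and $P_i$. We get
$$
\chi\bigl(Y_{i-1}\setminus(Q\cup P_{i-1})\bigr)\leq c+\chi\bigl(Y_i\setminus(Q\cup P_i)\bigr),\qquad i=1,\dots,n-1.
$$
The set $Y_{n-1}\setminus(Q\cup P_{n-1})$ is empty by the definition of $Q$. Hence $\chi(V\setminus(Q\cup P_0))\leq(n-1)c$. Finally, a vertex $u\in P_0$ would lie in some cluster $W$ and satisfy $f_i(u)\in A_i^W$ for all $i\in[n]$. This contradicts the choice of the box, so $P_0=\emp$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

Write $\Phi=r^{n-1}\Psi$, where $\Psi=\min\{cr,\ c^n,\ c^nt^{1-n}\ln(2c/t)\}$.

\subsection{The upper bound}

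We use the construction twice, in dimensions $n$ and $n+1$. In both cases $\lchi_r\leq c$ by Lemma~\ref{lem-local}.

First, let $s=\lceil t/(2n)\rceil$. Then $2n(s-1)\leq t-1\leq c-2$, so $s\leq c/2$. Let $B\subseteq[c]^n$ be a smallest set meeting all $s$-boxes. By Lemma~\ref{lem-global},
$$
\chi(J_r(B))\geq n(c-1)+1-2n(s-1)\geq k.
$$
We have $|B|\leq c^n$. Since $s\geq t/(2n)$ and $en\leq 2^{2n-1}$, Lemma~\ref{lem-box} also gives
$$
|B|\leq(2n)^nc^nt^{1-n}\ln(2enc/t)\leq(2n)^{n+1}c^nt^{1-n}\ln(2c/t).
$$
By~\eqref{eq-size} and the inequality $n3^{n-1}(2n)^{n+1}\leq(12n)^n$, we obtain
$$
\nu(c,r,k)\leq(12n)^nr^{n-1}\min\{c^n,\ c^nt^{1-n}\ln(2c/t)\}.
$$

Next, let $s=\lceil c/(2n+2)\rceil$. Then $(2n+2)(s-1)\leq c-1$, so again $s\leq c/2$. Let $B\subseteq[c]^{n+1}$ be a smallest set meeting all $s$-boxes. Now
$$
\chi(J_r(B))\geq(n+1)(c-1)+1-(2n+2)(s-1)\geq n(c-1)+1\geq k.
$$
Lemma~\ref{lem-box} gives $|B|\leq c(2n+2)^{n+1}\ln(2e(n+1))$. By~\eqref{eq-size},
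$$
\nu(c,r,k)\leq 2(n+1)^2\ln(2e(n+1))\cdot(6n+6)^n\,cr^n\leq 8^n(9n)^n\,cr^n.
$$
Together, the two estimates give $\nu(c,r,k)\leq(80n)^n\Phi$.

\subsection{The lower bound}

Let $G=(V,E)$ satisfy $\lchi_r(G)\leq c$ and $\chi(G)\geq k$. Passing to a minimal subgraph of chromatic number at least $k$, we may assume that all degrees are at least $k-1\geq c$. If $r<20n$, then $\Phi\leq cr^n\leq(20n)^n|V|$, and we are done. So let $r\geq 20n$.

Put $Y_0=V$. For $i=1,\dots,n-1$, let $(X_i,Y_i)$ be the separation of $Y_{i-1}$ given by Lemma~\ref{lem-sep}, and write $Y=Y_{n-1}$. Fix $v\in V$ and set $w_i(\rho)=|N[Y_i]\cap U_\rho(v)|$. These functions are nondecreasing, and
$$
w_{i-1}(\rho+5)\geq w_{i-1}(\rho)+w_i(\rho)\qquad\text{for $0\leq\rho\leq r-2$}.
$$
Let $\rho_0=\lfloor r/2\rfloor$ and $m=\lfloor r/10\rfloor$. Induction on $j$ with Pascal's rule gives
$$
w_i(\rho_0+5j)\geq\binom j{n-1-i}w_{n-1}(\rho_0)\qquad\text{for $0\leq j\leq m$ and $0\leq i\leq n-1$}.
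$$
Take $i=0$ and $j=m$. Since $\binom m{n-1}\geq\bigl(\frac m{n-1}\bigr)^{n-1}\geq\bigl(\frac r{20n}\bigr)^{n-1}$, we conclude that
\begin{equation}
\label{eq-M}
|N[Y]\cap U_{\rho_0}(v)|\leq M:=|V|\,(20n/r)^{n-1}\qquad\text{for every $v\in V$}.
\end{equation}
It suffices to prove that $M\geq(2n)^{-2n}\Psi$, since then $|V|\geq(80n^3)^{-n}\Phi$. Put $s=t+n-1$, and note that $s\leq nt$ and $nc-s=k-1$.

\medskip
{\em Case 1: $c<4ns$.} If $Y$ were empty, then Lemma~\ref{lem-glue}(b), applied $n-1$ times, would give $\chi(G)\leq(n-1)(c-1)+1<k$. So there is a vertex $v\in Y$. All its neighbors are counted in~\eqref{eq-M}, whence $M\geq c$. As $c/t<4n^2$, we get
$$
\Psi\leq c(4n^2)^{n-1}\ln(8n^2)\leq(2n)^{2n}M.
$$

\medskip
{\em Case 2: some cluster $W$ of $Y$ contains vertices $v$ and $u$ with $d(u,v)>\rho_0$.} We can walk from $v$ to $u$ inside $W$ by steps of length at most $5$. Hence, for every $j\geq 0$ with $7j+5\leq\rho_0$, there is $u_j\in W$ with $7j\leq d(u_j,v)\leq 7j+4$. The number of such $j$ is $\lfloor(\rho_0+2)/7\rfloor\geq(r-9)/14\geq r/20$. The balls $U_1(u_j)$ are disjoint subsets of $N[Y]\cap U_{\rho_0}(v)$, each with more than $c$ vertices. Therefore $M\geq cr/20\geq(2n)^{-2n}\Psi$.

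\medskip
{\em Case 3: neither of the previous cases occurs.} Every cluster of $Y$ lies in a ball of radius $\rho_0$. So it is $c$-colorable, and it has at most $M$ vertices by~\eqref{eq-M}. There are no edges between the clusters, so $\chi(Y)\leq c$. If $M<z(n,c,s)$, then Lemma~\ref{lem-save} yields $\chi(G)\leq nc-s=k-1$, which is false. Thus $M\geq z(n,c,s)$.

Since $c/(2s)\geq 2n$, we have $2c/t\leq 4n\cdot c/(2s)\leq(c/2s)^3$. Now Lemma~\ref{lem-box} and the inequality $s\leq nt$ give
$$
M\geq\frac{c^n}2\min\left\{1,\ \frac{\ln(2c/t)}{3(2nt)^{n-1}}\right\}\geq\frac{\Psi}{6(2n)^{n-1}}\geq(2n)^{-2n}\Psi.
$$
This completes the proof of Theorem~\ref{th-main}.\qed

\section{Proof of Theorem~\ref{th-two}}
\label{sec-two}

We use a lattice version of the Borsuk graph of Erd\H os and Hajnal~\cite{eh}, with the $\ell_1$-norm. Rounding a point to the lattice may move it by about $n$ in this norm. However, concentration of measure allows us to work with edges of length only $\sqrt{2n\ln n}$. The device of applying the Borsuk--Ulam theorem to the output probabilities of a random procedure is also used in learning theory~\cite{ccmy}.

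We need McDiarmid's inequality~\cite{mcd}. Let $\varphi$ be a function of $n$ independent random variables which changes by at most $1$ when one of them is changed. Then, for $\lambda\geq 0$, each of the events $\varphi\geq\mathbb E\varphi+\lambda$ and $\varphi\leq\mathbb E\varphi-\lambda$ has probability at most $e^{-2\lambda^2/n}$.

Put $h=\sqrt{2n\ln n}$ and $R=\lceil(r+1)h\rceil+n$. The vertices of our graph $H$ are the points $u\in\ZZ^n$ with $R-n\leq\|u\|_1\leq R+n$. Two vertices $u$ and $u'$ are adjacent if $\|u+u'\|_1\leq h$.

\medskip
{\em The number of vertices.} At most $2^n\binom{j+n-1}{n-1}$ lattice points have norm $j$. Hence the number of vertices is at most
$$
(2n+1)2^n\left(\frac{e(R+2n)}{n-1}\right)^{n-1}\leq\bigl(20e(7+4rh/n)\bigr)^{n-1},
$$
which is a bound of the required form.

\medskip
{\em The local chromatic number.} Suppose that $u_1,\dots,u_l$ is a closed walk of odd length $l\leq 2r+1$. Then
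$$
2u_1=(u_1+u_2)-(u_2+u_3)+\dots+(u_l+u_1),
$$
so $2\|u_1\|_1\leq(2r+1)h<2(R-n)$, a contradiction. In particular, $H$ has no loops. It also follows that no edge joins two vertices at the same distance $j\leq r$ from a given vertex. Thus all balls of radius $r$ are bipartite.

\medskip
{\em The chromatic number.} Color the vertices of $H$ in $n$ colors. For $x\in\RR^n$ with $\|x\|_1=R$, let $Z(x)$ be the random lattice point with independent coordinates such that
$$
\mathbb P\bigl(Z_i(x)=j\bigr)=\max\{0,\ 1-|x_i-j|\},\qquad j\in\ZZ.
$$
So each $x_i$ is rounded up or down, and $Z(x)$ is always a vertex of $H$. The distribution of $Z(x)$ depends continuously on $x$, and $Z(-x)$ is distributed as $-Z(x)$.

For every color $\gamma$, consider the set of all $x$ for which $Z(x)$ has color $\gamma$ with probability at least $1/n$. These $n$ closed sets cover the sphere $\|x\|_1=R$. By Lemma~\ref{lem-lsb}, the set of some color $\gamma$ contains opposite points $x$ and $-x$. Let $A$ consist of the values $u$ of $Z(x)$ that have color $\gamma$, and let $A'$ consist of the values $u$ of $Z(x)$ such that $-u$ has color $\gamma$. Both sets have probability at least $1/n=e^{-2(h/2)^2/n}$.

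Apply McDiarmid's inequality to $\varphi=\min_{a\in A}\|Z(x)-a\|_1$. Since $\varphi$ vanishes on $A$, the lower tail bound gives $\mathbb E\varphi\leq h/2$. The upper tail bound shows that the minimum of $\varphi$ on $A'$ is at most $\mathbb E\varphi+h/2\leq h$. Hence there are $a\in A$ and $a'\in A'$ with $\|a-a'\|_1\leq h$. The vertices $a$ and $-a'$ are adjacent, and both have color $\gamma$. Therefore $\chi(H)\geq n+1$.\qed

\end{document}
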